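\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\DD}{\mathrm{DD}}
\newcommand{\area}{\operatorname{area}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}{Construction}

\begin{document}
\title{Distinct Difference Configurations: A Transference Principle and
Sharp Guarantees for Multihop Coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-hop coverage of a distinct difference configuration counts the
non-zero vectors that are sums of at most $k$ of its differences. We
determine asymptotically the least value this parameter can take. For
fixed $k\geq2$ and $m$ dots, the minimum is $(2k+o(1))m^2$, and it is
attained precisely by the asymptotically shortest Golomb rulers. It
rises to $(2k^2+k+o(1))m^2$ when the dots are not collinear, and to
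$(4k^2+o(1))m^2$ when the diameter is $o(m^2)$. Every Costas array
attains this last value.

These results follow from a transference principle that holds in every
abelian group: in sums of three or more terms, a set of $m$ elements
with distinct differences expands at least as much as some set of about
$m^2$ elements. The principle also shows that every sufficiently dense
configuration has complete $k$-hop coverage of a large disc when
$k\geq3$. Finally, we prove that a configuration with maximal $k$-hop
coverage can completely cover a disc of area only $O(m^{2k-1/2})$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{} set $D$ of $m$ dots in $\bZ^2$ is a \emph{distinct
difference configuration}, or $\DD(m)$, if no non-zero vector occurs
twice as a difference of two of its dots. It is a $\DD(m,r)$ if its
Euclidean diameter is at most $r$. In a general abelian group, sets
with distinct differences are called \emph{Sidon sets}. Golomb rulers
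are the Sidon sets in $\bZ$, and a Costas array of order $m$ is a
$\DD(m)$ with one dot in each row and column of an $m\times m$ array.

We write $sD-tD$ for the set of all
\[
a_1+\dots+a_s-b_1-\dots-b_t\qquad(a_i,b_j\in D).
\]
The \emph{$k$-hop coverage} of $D$ is
\[
C_k(D)=|kD-kD|-1.
\]
For example, the dots $(0,0),(1,0),(0,1)$ have $C_k(D)=3k(k+1)$,
whereas $(0,0),(1,0),(3,0)$ have $C_k(D)=6k$. This paper asks how much
coverage the distinct difference property forces.

\subsection{Coverage in Sensor Networks}

Blackburn, Etzion, Martin and Paterson~\cite{BEMP} introduced $C_k(D)$
to analyse a key predistribution scheme for sensors placed on a grid.
The scheme gives one key to each translate of $D$. A sensor then stores
$m$ keys, and reaches exactly $C_k(D)$ others along secure paths of at
most $k$ hops.

They study three questions. The first concerns \emph{maximal} coverage,
which they characterise in terms of $B_{2k}$ sequences. The second
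concerns the minimum: they prove that
\begin{equation}\label{eq:old}
C_k(D)\geq km(m-1),
\end{equation}
with equality for $k\geq2$ only when $D$ is equivalent to a perfect
Golomb ruler. Such rulers have at most four marks, so this leaves the
minimum undetermined for larger $m$. The third concerns \emph{complete}
$k$-hop coverage of a region, meaning that $kD-kD$ contains all its
grid points. They give a construction for $k=2$, and ask for
constructions when $k\geq3$.

\subsection{Related Work}

Erd\H{o}s and Tur\'an~\cite{ET} showed that a Golomb ruler with $m$
marks has length at least $(1-o(1))m^2$. Ruzsa~\cite{Ruzsa96} studied
the sum of a Sidon set and an arbitrary set. Ortega and
Prendiville~\cite{OP} showed that Sidon sets of nearly maximum size in
an interval are Fourier uniform.

The work closest to ours is that of Conlon, Fox, Sudakov and
Zhao~\cite{CFSZ} and of Prendiville~\cite{Pren}. They solve equations
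in five or more variables in a large Sidon subset of an interval, by
comparing it with a dense model. We take from them the idea of such a
model. Here there is no ambient interval, and we keep track of the exact
constant in the size of the model.

Asymptotically optimal additive bases and difference bases of cyclic
groups have recently been constructed; see Jia and Shen~\cite{JS}, who
build on work of Davis, and Li, Li and Luo~\cite{LLL}. Those are
existence results for sets that need not have distinct differences.

\subsection{Contributions}

Section~\ref{sec:transfer} contains our main tool,
Theorem~\ref{thm:transfer}. It turns lower bounds for sumsets of
arbitrary sets into lower bounds for sumsets of Sidon sets, with the
cardinality replaced by its square and no loss in the leading constant.

In Section~\ref{sec:min} we determine the minimum of $C_k(D)$
asymptotically for the classes in Table~\ref{tab:min}, and characterise
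the configurations that attain the overall minimum. The last line of
the table is the relevant one for sensors of limited range. It improves
\eqref{eq:old} by a factor of $4k$.

\begin{table}[t]
\renewcommand{\arraystretch}{1.4}
\caption{The least value of $C_k(D)/m^2$ as $m\to\infty$, for $k\geq2$}
\label{tab:min}
\centering
\begin{tabular}{lcl}
\hline
Configurations & Value & Attained by\\ \hline
All & $2k$ & short Golomb rulers\\
Not collinear & $2k^2+k$ & arrays with two rows\\
Diameter $o(m^2)$ & $4k^2$ & all Costas arrays\\ \hline
\end{tabular}
\end{table}

Section~\ref{sec:complete} treats complete coverage. We show that for
$k\geq3$ it follows from density alone. We also show that maximal
$k$-hop coverage rules out complete $k$-hop coverage of a disc whose
area has order $m^{2k}$.

We do not settle the problem, raised in~\cite{BEMP}, of the least
diameter that permits maximal coverage; see Section~\ref{sec:open}.
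Throughout, asymptotic notation refers to $m\to\infty$ with the number
of summands fixed.

\section{Sidon Sets and Dense Sets}\label{sec:transfer}

\subsection{Preliminaries}

We use two standard results. The first is the Pl\"unnecke--Ruzsa
inequality~\cite[Ch.~6]{TV}, and the second is a case of the directed
graph removal lemma~\cite{AS}.

\begin{lemma}\label{lem:PR}
Let $T$ and $A$ be finite non-empty subsets of an abelian group with
$|T+A|\leq K|T|$. Then $|iA-jA|\leq K^{i+j}|T|$ for all $i,j\geq0$.
\end{lemma}

\begin{lemma}\label{lem:removal}
For all $q\geq3$ and $\theta>0$ there is $\beta>0$ with the following
property. If a directed graph on $N$ vertices has at most $\beta N^q$
directed cycles of length $q$, then all these cycles can be destroyed by
deleting at most $\theta N^2$ arcs.
\end{lemma}

For a finitely supported function $g$ on an abelian group, put
$\|g\|^2=\sum_z|g(z)|^2$ and $\tau_xg(z)=g(z-x)$. Convolution is
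denoted by $*$. We use Parseval's identity in the form
\[
\|\tau_xg-g\|^2=\int|\widehat g(\gamma)|^2\,|1-\gamma(x)|^2\,d\gamma,
\]
where the integral is over the compact dual group with its Haar
probability measure.

If $D$ is a Sidon set of size $m$, then each element has at most two
ordered representations as a sum of two members of $D$. Both $D+D$ and
$D-D$ have between $m^2/2$ and $m^2$ elements.

\subsection{The Transference Principle}

\begin{theorem}\label{thm:transfer}
Let $s,t\geq0$ be integers with $h=s+t\geq3$. Let $K\geq1$ and
$0<\varepsilon<1$, and let $m$ be sufficiently large in terms of $h$,
$K$ and $\varepsilon$. Suppose that $D$ is a Sidon set of size $m$ in
an abelian group $G$, and that $|sD-tD|\leq Km^2$. Then there is a
finite set $B\subseteq G$ such that:
\begin{enumerate}
\item[(i)] $|B|\geq(1-\varepsilon)m^2$;
\item[(ii)] at most $\varepsilon m^2$ elements of $sB-tB$ lie outside
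$sD-tD$;
\item[(iii)] $B$ contains at least $(1-\varepsilon)m$ elements of some
translate of $D$;
\item[(iv)] if $G=\bZ^2$, then $B$ is covered by at most
$\varepsilon m^2$ parallel lines.
\end{enumerate}
\end{theorem}

The condition $h\geq3$ is necessary. In $\bZ$ a set satisfying (i) has
at least $2(1-\varepsilon)m^2-1$ sums and as many differences, while
$D$ has at most $m^2$ of each.

The proof first finds many translations that barely change the
distribution of a sum of $h$ dots. The sampling argument of Croot and
Sisask~\cite{CS} does not apply to $D$ itself, which is too sparse. We
apply it to $D+D$, and pass from four summands to three by
interpolation. Next we smooth $D$ by these translations. The distinct
difference property forces the result to spread over $m^2$ points, as
in~\cite{ET}. Finally we remove exceptional sums. This step follows the
proof by Kr\'al', Serra and Vena~\cite{KSV} of Green's arithmetic
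removal lemma; Shao~\cite{Shao} uses that lemma for a similar purpose.

\begin{IEEEproof}
Write $S=sD-tD=\sigma_1D+\dots+\sigma_hD$, where $\sigma_i=\pm1$. The
set $T=\sigma_1D+\sigma_2D$ satisfies
$|T+\sigma_3D|\leq|S|\leq2K|T|$. Put $M=(2K)^{5(h+1)}$. By
Lemma~\ref{lem:PR},
\begin{equation}\label{eq:M}
|iD-jD|\leq Mm^2\quad\text{whenever }i+j\leq5(h+1).
\end{equation}
Put $\eta=\varepsilon/7$. Let $\delta>0$ be a constant, small enough in
terms of $h,K,\varepsilon$ to meet the requirements of Steps~3 and~4.
Fix an integer $n$ with $12/\sqrt n\leq\delta^2$.

\emph{Step 1: finding the translations.}
Let $\mu$ be the uniform probability distribution on $D$, and let
$\nu=\mu*\mu$. All values of $\nu$ are at most $2/m^2$, so
$\|\nu\|^2\leq2/m^2$. For $\mathbf y=(y_1,\dots,y_n)\in(2D)^n$ define
\[
\nu_{\mathbf y}=\frac1n\sum_{i=1}^n\tau_{y_i}\nu .
\]
Call $\mathbf y$ \emph{good} if
$\|\nu_{\mathbf y}-\nu*\nu\|\leq2/(m\sqrt n)$.

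If the $y_i$ are drawn independently from $\nu$, the expected value of
$\|\nu_{\mathbf y}-\nu*\nu\|^2$ is at most $\|\nu\|^2/n$. So
$\mathbf y$ is good with probability at least $1/2$, and there are at
least $\frac12(m^2/2)^n$ good tuples.

Map each pair $(\mathbf y,x)$, with $\mathbf y$ good and $x\in2D$, to
$\mathbf y+(x,\dots,x)\in(4D)^n$. By \eqref{eq:M}, some point has at
least $cm^2$ preimages, where $c=\frac14(2M)^{-n}$. These preimages have
distinct values of $x$. Fix one of them, $(\mathbf y_0,x_0)$, and let
$X$ be the set of the elements $x_0-x$. Then
\[
X\subseteq2D-2D,\qquad|X|\geq cm^2 .
\]
For each $u\in X$ there is a good $\mathbf y$ with
$\nu_{\mathbf y}=\tau_u\nu_{\mathbf y_0}$. Hence
\[
\|\tau_u(\nu*\nu)-\nu*\nu\|\leq\frac4{m\sqrt n}.
\]

Let $\kappa$ be the distribution of $Z=\sigma_1a_1+\dots+\sigma_ha_h$,
where the $a_i$ are independent and uniform in $D$. We have
$|\widehat\kappa|=|\widehat\mu|^h\leq|\widehat\mu|^3$. For $u\in X$, the
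Cauchy--Schwarz inequality gives
\begin{align*}
\|\tau_u\kappa-\kappa\|^2
&\leq\int|\widehat\mu|^6|1-\gamma(u)|^2\\
&\leq\Big(\int|\widehat\mu|^8|1-\gamma(u)|^2\Big)^{1/2}
     \Big(4\int|\widehat\mu|^4\Big)^{1/2}\\
&\leq\frac4{m\sqrt n}\cdot\frac{2\sqrt2}m\leq\frac{\delta^2}{m^2}.
\end{align*}
So if $y$ is a sum of $j$ elements of $X\cup(-X)$, then
$\|\tau_y\kappa-\kappa\|\leq j\delta/m$. Sum $\tau_y\kappa-\kappa$ over
$(S+y)\setminus S$, a set of at most $Km^2$ points on which $\kappa$
vanishes. By Cauchy--Schwarz,
\begin{equation}\label{eq:escape}
\Pr(Z+y\notin S)\leq j\delta\sqrt K .
\end{equation}

\emph{Step 2: smoothing.}
Let $f$ be the distribution of $a+u$, where $a\in D$ and $u\in X$ are
independent and uniform. It is supported on $U=3D-2D$, and
$m^2/2\leq|U|\leq Mm^2$.

The quantity $\|f\|^2$ is the probability that $a+u=a'+u'$ for two
independent samples. If $u=u'$, this requires $a=a'$. If $u\neq u'$,
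at most one pair $(a,a')$ is possible, because $D$ is a Sidon set.
Therefore, for large $m$,
\begin{equation}\label{eq:l2}
\|f\|^2\leq\frac1{m|X|}+\frac1{m^2}\leq\frac{1+\eta}{m^2}.
\end{equation}

Let $B_0=\{z:f(z)\geq\eta/(Mm^2)\}$, so that $f(B_0)\geq1-\eta$. Call
$(b_1,\dots,b_h)\in B_0^h$ \emph{bad} if $\sum\sigma_ib_i\notin S$. By
\eqref{eq:escape}, the signed sum of $h$ independent samples from $f$
lies outside $S$ with probability at most $h\delta\sqrt K$. So the
number of bad tuples is at most
\begin{equation}\label{eq:bad}
h\delta\sqrt K\,(Mm^2/\eta)^h .
\end{equation}

\emph{Step 3: removing the bad tuples.}
Put $V_0=U$ and $V_i=V_{i-1}+\sigma_iU$ for $1\leq i\leq h$. Form a
directed graph on the disjoint union of $V_0,\dots,V_h$, with the
following labelled arcs.
\begin{itemize}
\item For $v\in V_{i-1}$ and $b\in B_0$, there is an arc labelled $b$
from $v$ to $v+\sigma_ib\in V_i$.
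\item For $v\in V_0$ and $w\in(sB_0-tB_0)\setminus S$, there is an arc
labelled $w$ from $v+w\in V_h$ to $v$.
\end{itemize}
The number $N$ of vertices lies between $m^2/2$ and $(h+1)Mm^2$. A
directed cycle of length $h+1$ corresponds to a vertex of $V_0$ together
with a bad tuple.

Apply Lemma~\ref{lem:removal} with $q=h+1$ and
$\theta=\eta^2/(2(h+1)^3M^2)$. The resulting $\beta$ does not depend on
$\delta$. By \eqref{eq:bad}, there are at most $\beta N^{h+1}$ cycles
of length $h+1$ when $\delta$ is small enough. So we can destroy them
all by deleting at most $\theta N^2$ arcs.

Call an element of $G$ \emph{lost} if it labels at least $|U|/(h+1)$
deleted arcs. There are at most $(h+1)\theta N^2/|U|\leq\eta^2m^2$ lost
elements. Let $B$ consist of the elements of $B_0$ that are not lost.

A bad tuple with signed sum $w$ gives $|U|$ arc-disjoint cycles, one for
each vertex of $V_0$. Each contains a deleted arc, so one of
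$b_1,\dots,b_h,w$ is lost. Thus every element of
$(sB-tB)\setminus S$ is lost, which proves (ii).

By \eqref{eq:l2}, the lost elements have total $f$-measure at most
$\eta m\|f\|\leq2\eta$. So $f(B)\geq1-3\eta$. Since $f(B)$ is the
average of $|(D+u)\cap B|/m$ over $u\in X$, we obtain (iii). Moreover,
\[
|B|\geq\frac{f(B)^2}{\|f\|^2}\geq\frac{(1-3\eta)^2}{1+\eta}\,m^2
\geq(1-7\eta)m^2,
\]
which is (i).

\emph{Step 4: finding a direction.}
Suppose that $G=\bZ^2$. Put $J=\lceil M/\varepsilon\rceil$, and require
that $J\delta\sqrt K<1$. Choose a non-zero $u\in X$. By
\eqref{eq:escape}, we have $ju\in S-S$ for $0\leq j\leq J$. Hence
\[
B+\{0,u,\dots,Ju\}\subseteq U+S-S .
\]
The set on the right has at most $Mm^2$ points, by \eqref{eq:M}. Every
line parallel to $u$ that meets $B$ contains more than $J$ of them. This
proves (iv).
\end{IEEEproof}

As a first illustration, we transfer the Cauchy--Davenport inequality.

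\begin{corollary}\label{cor:CD}
Let $p$ be prime, and let $D\subseteq\bZ_p$ be a Sidon set of size $m$.
For fixed $h\geq3$,
\[
|hD|\geq\min(p,hm^2)-o(m^2).
\]
For fixed $h\geq6$ and $\varepsilon>0$, if $p$ is large and
$m^2\geq(1+\varepsilon)p/h$, then $hD=\bZ_p$.
\end{corollary}
\begin{IEEEproof}
For the first claim we may assume that $|hD|\leq hm^2$. Apply
Theorem~\ref{thm:transfer}, and use $|hB|\geq\min(p,h|B|-h+1)$.

For the second, note that $p\geq m^2/2$. The first claim then gives
$|3D|+|(h-3)D|>p$. So $z-3D$ meets $(h-3)D$ for every $z$.
\end{IEEEproof}

The threshold $p/h$ is sharp, as a largest Golomb ruler in
$[0,(p-2)/h]$ shows.

\section{Minimum $k$-Hop Coverage}\label{sec:min}

For positive integers $h$ and $\ell$, define
\[
c(h,\ell)=h^2-\frac{h(h-1)}\ell .
\]
This increases from $h$ to $h^2$ as $\ell$ grows.

\subsection{Lower Bounds}

The following lemma is a version, for several summands, of an
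inequality of Grynkiewicz and Serra~\cite{GS}.

\begin{lemma}\label{lem:lines}
Suppose that a finite set $B\subseteq\bZ^2$ meets exactly $L\geq1$ lines
in some direction, and let $h=s+t\geq1$. Then
\[
|sB-tB|\geq c(h,L)|B|-h^2L .
\]
\end{lemma}
\begin{IEEEproof}
Order the lines in this direction by a non-zero linear functional that
is constant on each of them. Write $sB-tB=\sum_i\sigma_iB$. Let
$R_{i,1},\dots,R_{i,L}$ be the non-empty sections of $\sigma_iB$, in
increasing order.

Consider a path from $(1,\dots,1)$ to $(L,\dots,L)$ in which each step
increases one coordinate by $1$. It has $Q=h(L-1)+1$ points. For the
points $(j_1,\dots,j_h)$ of the path, the sets $\sum_iR_{i,j_i}$ lie on
distinct lines. Each has at least $\sum_i|R_{i,j_i}|-(h-1)$ elements.

Choose the path uniformly at random. The $L-1$ steps in coordinate $i$
divide the other steps into $L$ blocks, possibly empty, and all
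sequences of block lengths are equally likely. So the expected number of
points of the path with $j_i=j$ is $Q/L$, for every $j$. Taking
expectations,
\[
|sB-tB|\geq\frac{Qh}L|B|-Q(h-1).
\]
Finally, $Qh/L=c(h,L)$ and $Q\leq hL$.
\end{IEEEproof}

\begin{theorem}\label{thm:lines}
Fix $h=s+t\geq3$, an integer $\ell\geq1$ and $\alpha>0$. Let $D$ be a
$\DD(m)$ such that every union of $\ell-1$ parallel lines omits at least
$\alpha m$ dots. Then
\[
|sD-tD|\geq(c(h,\ell)-o(1))m^2 .
\]
In particular, every $\DD(m)$ has $|sD-tD|\geq(h-o(1))m^2$.
\end{theorem}
\begin{IEEEproof}
We may assume that $|sD-tD|\leq h^2m^2$. Apply
Theorem~\ref{thm:transfer} with $K=h^2$ and a small
$\varepsilon<\alpha$. By (iv), the set $B$ meets $L\leq\varepsilon m^2$
lines in some direction. By (iii) and our hypothesis, $L\geq\ell$. Now
(i), (ii) and Lemma~\ref{lem:lines} give
\[
|sD-tD|\geq c(h,\ell)(1-\varepsilon)m^2-(h^2+1)\varepsilon m^2 .
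\]
As $\varepsilon$ is arbitrary, the bound follows. The last statement is
the case $\ell=1$.
\end{IEEEproof}

\begin{corollary}\label{cor:range}
Fix $h=s+t\geq3$. If $D$ is a $\DD(m,r)$ with $r=o(m^2)$, then
$|sD-tD|\geq(h^2-o(1))m^2$.
\end{corollary}
\begin{IEEEproof}
If $j$ dots are collinear, their $\binom j2$ distances are distinct
multiples of a length that is at least $1$. So $\binom j2\leq r$, and
each line contains $o(m)$ dots. Thus Theorem~\ref{thm:lines} applies for
every fixed $\ell$, with $\alpha=1/2$.
\end{IEEEproof}

We can now prove the lower bounds in Table~\ref{tab:min}. Note that the
second bound needs only a single dot off the line.

\begin{theorem}\label{thm:main}
Fix $k\geq2$, and let $D$ be a $\DD(m)$.
\begin{enumerate}
\item[(a)] We have $C_k(D)\geq(2k-o(1))m^2$.
\item[(b)] If $D$ is not collinear, then
$C_k(D)\geq(2k^2+k-o(1))m^2$.
\item[(c)] If $D$ has diameter $o(m^2)$, then
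$C_k(D)\geq(4k^2-o(1))m^2$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Parts (a) and (c) are the case $s=t=k$ of Theorem~\ref{thm:lines} and
Corollary~\ref{cor:range}.

For (b), fix a small $\alpha>0$. If every line omits at least $\alpha m$
dots, use Theorem~\ref{thm:lines}, since $c(2k,2)=2k^2+k$. Otherwise
some line contains a set $D_0$ of at least $(1-\alpha)m$ dots. Let $z$
be a dot off this line, and put
\[
Y_j=jz+(k-j)D_0-kD_0\qquad(0\leq j\leq k-1).
\]
The sets $Y_0,\pm Y_1,\dots,\pm Y_{k-1}$ lie in $kD-kD$, on distinct
parallel lines. As $2k-j\geq3$, Theorem~\ref{thm:lines} gives
$|Y_j|\geq(2k-j-o(1))|D_0|^2$. Moreover,
\[
2k+2\sum_{j=1}^{k-1}(2k-j)=3k^2-k\geq2k^2+k .
\]
So in both cases $C_k(D)\geq((1-\alpha)^2(2k^2+k)-o(1))m^2$. Since
$\alpha$ is arbitrary, (b) follows.
\end{IEEEproof}

\subsection{Configurations Meeting the Bounds}

We obtain examples by folding a Golomb ruler into a strip.

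\begin{construction}\label{con:fold}
Fix $\ell\geq1$. Let $p$ be the least prime with $p>m$ and
$p\equiv1\bmod\ell$, and let $g$ be a primitive root modulo $p$. The set
\[
A=\{0\leq x<p(p-1):x\equiv g^x\bmod p\}
\]
is a Sidon set with one element in each residue class modulo
$p-1$~\cite{Ruzsa93}. Let $D$ consist of any $m$ of the points $(u,v)$
with $0\leq v<\ell$ and $\ell u+v\in A$.
\end{construction}

\begin{theorem}\label{thm:sharp}
The constant in Theorem~\ref{thm:lines} is best possible whenever
$\alpha<1/\ell$. All three constants in Theorem~\ref{thm:main} are best
possible. For fixed $k\geq2$, every Costas array of order $m$ has
$k$-hop coverage $(4k^2+o(1))m^2$.
\end{theorem}
\begin{IEEEproof}
Let $D$ be given by Construction~\ref{con:fold}. The linear map
$(u,v)\mapsto\ell u+v$ sends $D$ injectively into $A$, so $D$ is a
$\DD(m)$. The prime number theorem for progressions gives $p\sim m$.
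Each of the $\ell$ rows therefore contains $(1/\ell+o(1))m$ dots, and
any other line contains at most $\ell$. So $D$ satisfies the hypothesis
of Theorem~\ref{thm:lines} for large $m$.

The set $sD-tD$ lies in a rectangle with $h(\ell-1)+1$ rows and at most
$hp^2/\ell$ columns. Hence $|sD-tD|\leq(c(h,\ell)+o(1))m^2$. The cases
$\ell=1$ and $\ell=2$ show that (a) and (b) are sharp.

A Costas array has diameter less than $\sqrt2\,m$, and
$C_k(D)\leq(2k(m-1)+1)^2$. Together with (c), this gives the last
statement. Any $m$ dots of a Welch Costas array of order $p-1\sim m$
show that (c) is sharp for all large $m$.
\end{IEEEproof}

The next theorem plays the role, for large $m$, that the
characterisation by perfect Golomb rulers plays for \eqref{eq:old}. We
use a theorem of Freiman~\cite[Ch.~5]{TV}: a finite set $B\subseteq\bZ$
with $|B+B|\leq3|B|-4$ lies in an arithmetic progression with at most
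$|B+B|-|B|+1$ terms.

\begin{theorem}\label{thm:stable}
Fix $k\geq2$. A sequence of configurations $D$ with $m\to\infty$
satisfies $C_k(D)=(2k+o(1))m^2$ if and only if $D$ lies in an arithmetic
progression with $(1+o(1))m^2$ terms.
\end{theorem}
\begin{IEEEproof}
If $D$ lies in such a progression, then $C_k(D)\leq(2k+o(1))m^2$, and
Theorem~\ref{thm:main}(a) gives equality.

Conversely, suppose that $C_k(D)=(2k+o(1))m^2$. By
Theorem~\ref{thm:main}(b), $D$ is collinear for large $m$. So we may
assume that $D\subseteq\bZ$, and that its differences have greatest
common divisor $1$. Apply Theorem~\ref{thm:transfer} in $\bZ$, with
$\varepsilon$ tending to zero sufficiently slowly. Since
\[
|kB-kB|\geq|B+B|+(2k-2)(|B|-1),
\]
we have $|B+B|\leq(2+o(1))m^2$. By Freiman's theorem, $B$ lies in a
progression with $(1+o(1))m^2$ terms and some common difference
$d\geq1$. By (iii), the same holds for a set $D_0\subseteq D$ of
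$(1-o(1))m$ dots.

Put $Y=(k-1)D_0-kD_0$. This lies in a progression $I$ with difference
$d$ and $(2k-1+o(1))m^2$ terms. By Theorem~\ref{thm:lines}, it contains
all but $o(m^2)$ of them. Also $Y+D\subseteq kD-kD$.

If $d>1$, then $D$ meets two residue classes modulo $d$, so $Y+D$
contains two disjoint translates of $Y$. This is impossible, since
$2(2k-1)>2k$. Hence $d=1$. Let $\Delta=\max D-\min D$. The translates
$Y+\min D$ and $Y+\max D$ together have at least
\[
|I|+\min(|I|,\Delta)-o(m^2)
\]
elements. Therefore $\Delta\leq(1+o(1))m^2$, as required.
\end{IEEEproof}

A linear bijection between the hexagonal and square grids preserves
lines and coverage, and changes distances by a bounded factor. So the
results of this section also hold in the hexagonal grid.

\section{Complete $k$-Hop Coverage}\label{sec:complete}

\subsection{Dense Configurations}

For $k\geq3$, our bounds identify specific vectors that must be covered.

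\begin{theorem}\label{thm:complete}
Fix $k\geq3$ and $C,\varepsilon>0$, and let $m$ be sufficiently large.
Let $D$ be a $\DD(m)$ contained in a compact convex set $P$ of diameter
at most $Cm$. Then $kD-kD$ contains every $z\in\bZ^2$ for which
\[
\area\big(P\cap(P+z/k)\big)\geq2\big(\area(P)-m^2\big)+\varepsilon m^2 .
\]
\end{theorem}
\begin{IEEEproof}
Suppose that $z\notin kD-kD$. Then $kD$ and $kD+z$ are disjoint subsets
of $kP\cup(kP+z)$. By Corollary~\ref{cor:range}, they have at least
$(2k^2-o(1))m^2$ points between them.

The number of grid points in a convex set of diameter $O(m)$ differs
from its area by $O(m)$. Applying this to $kP$, to $kP+z$ and to their
intersection, and dividing by $k^2$, we find that
\[
(2-o(1))m^2\leq2\area(P)-\area\big(P\cap(P+z/k)\big).
\]
So $z$ does not satisfy the stated inequality.
\end{IEEEproof}

\begin{corollary}\label{cor:complete}
Fix $k\geq3$ and $0<\varepsilon<1$, and let $m$ be sufficiently large.
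\begin{enumerate}
\item[(a)] Every Costas array of order $m$ has complete $k$-hop coverage
of the square $[-(k-\varepsilon)m,(k-\varepsilon)m]^2$.
\item[(b)] Every $\DD(m,r)$ has complete $k$-hop coverage of the disc
about the origin of radius
\[
\Big((2-\varepsilon)\frac{m^2}{r^2}-\frac\pi4\Big)kr,
\]
provided that this number is positive.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
For (a), let $P$ be a square of side $m$. For the vectors in question,
$P\cap(P+z/k)$ has area at least $(\varepsilon m/k)^2$.

For (b), positivity implies that $r<2m$. Let $P$ be the convex hull of
$D$. The isodiametric inequality gives $\area(P)\leq\pi r^2/4$. As $P$
has width at most $r$ in every direction,
\[
\area\big(P\cap(P+z/k)\big)\geq\area(P)-r|z|/k .
\]
In both cases the result follows from Theorem~\ref{thm:complete}.
\end{IEEEproof}

The square in (a) is asymptotically everything that $k$ hops could
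reach. Part (b) gives a radius proportional to $kr$ whenever
$m\geq0.63r$.

More generally, Theorem~\ref{thm:complete} gives a disc of radius
proportional to $m$ whenever $\area(P)/m^2$ is at most a constant
smaller than $2$. This threshold is sharp. The image of a Costas array
under $(x,y)\mapsto(x+y,x-y)$ lies in a square of area $2m^2$, and no
number of hops reaches $(1,0)$.

\subsection{Configurations with Maximal Coverage}

A configuration $\{v_1,\dots,v_m\}$ has \emph{maximal} $k$-hop coverage
if two sums of at most $k$ differences are equal only when they have the
same coefficient of each $v_i$~\cite{BEMP}. Its coverage then has order
$m^{2k}$, so one might hope that it could completely cover a disc of
comparable area. We show that it must miss a positive proportion of any
such disc about the origin. The result is in the spirit of the
Erd\H{o}s--Fuchs theorem~\cite{EF}, and the proof uses a discrete form
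of Nash's inequality~\cite{Nash}.

\begin{theorem}\label{thm:conflict}
For each $k\geq1$ there are constants $c_1,c_2>0$ with the following
property. Let $D$ be a $\DD(m)$ with maximal $k$-hop coverage, and let
$3\leq R\leq m^k$. Then at least
\[
c_1R^4/m^{2k}-c_2m^{2k-1}
\]
vectors in $\bZ^2$ of length at most $R$ lie outside $kD-kD$. In
particular, a disc about the origin that is completely covered has area
$O(m^{2k-1/2})$.
\end{theorem}
\begin{IEEEproof}
Let $W$ be the number of missing vectors, and put
$L=\lfloor R/3\rfloor\geq R/6$. If $W>3L^2/4$, the bound holds because
$R^2\geq R^4/m^{2k}$. So assume that $W\leq3L^2/4$.

Let $N(z)$ count the tuples $(a_1,\dots,a_k,b_1,\dots,b_k)\in D^{2k}$
with $\sum a_i-\sum b_i=z$. If one of these tuples has $2k$ distinct
entries, maximality gives $N(z)=k!^2$. At most $\binom{2k}2m^{2k-1}$
tuples have a repeated entry, and $|N(z)-k!^2|\leq k!^2N(z)$ whenever
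$N(z)\geq1$. Hence
\begin{equation}\label{eq:E}
\sum_{|z|\leq R}|N(z)-k!^2|\leq E,
\end{equation}
where $E=k!^2\big(W+\binom{2k}2m^{2k-1}\big)$.

Let $g$ be the $k$-fold convolution of the indicator function of $D$.
Let $\phi_n$ be the uniform distribution on $\{0,\dots,n-1\}^2$, and put
$\rho=g*\phi_L$. Let $\psi$ be the distribution of the difference of two
independent samples from $\phi_L$. Then $\psi\leq L^{-2}$, so
\[
\|\rho\|^2=\sum_zN(z)\psi(z)\geq1-W/L^2\geq1/4 .
\]
For $u=(L,0)$ or $u=(0,L)$,
\[
\|\tau_u\rho-\rho\|^2=\sum_zN(z)\big(2\psi(z)-\psi(z-u)-\psi(z+u)\big).
\]
The expression in brackets vanishes for $|z|>R$, sums to zero, and has
absolute value at most $2/L^2$. So \eqref{eq:E} gives
$\|\tau_u\rho-\rho\|\leq\sqrt{2E}/L$.

Let $J=\lceil4m^k/L\rceil$. The average of the translates of $\rho$ by
$(iL,jL)$, for $0\leq i,j<J$, is $g*\phi_{JL}$. Its norm is at most
$m^k/(JL)\leq1/4$. Its distance from $\rho$ is therefore at least $1/4$,
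and so
\[
\frac14\leq2(J-1)\frac{\sqrt{2E}}L\leq\frac{8m^k\sqrt{2E}}{L^2}.
\]
Thus $E\geq L^4/(2048\,m^{2k})$, which is the required bound on $W$.

If a disc of radius $R_0\geq3$ is completely covered, apply the bound
with $R=\min(R_0,m^k)$. We obtain $R^4=O(m^{4k-1})$. For large $m$ this
forces $R=R_0$, and the last statement follows.
\end{IEEEproof}

\section{Conclusion and Open Problems}\label{sec:open}

We have shown that, from three summands onwards, $m$ dots with distinct
differences obey the same sumset lower bounds as a set of $m^2$ points.
This determines the worst-case multihop performance of the key
predistribution scheme in~\cite{BEMP}, and shows that dense
configurations need no further design to achieve complete coverage in
three or more hops.

Our error terms come from a removal lemma and tend to zero very slowly,
so they say nothing about configurations of practical size. Can the
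error in Theorem~\ref{thm:main} be reduced to $O(m^{2-c})$ for some
$c>0$? We also do not know whether Corollary~\ref{cor:complete}(a)
holds for $k=2$, although Theorem~\ref{thm:sharp} shows that there are
only $o(m^2)$ exceptional vectors. We have no construction matching the
exponent in Theorem~\ref{thm:conflict}.

Finally, let $r(k,m)$ be the least diameter of a $\DD(m)$ with maximal
$k$-hop coverage. It has order $m^k$~\cite{BEMP}, but its leading
coefficient remains unknown. For $k\geq2$ this is a planar form of the
long-standing problem of the maximum size of a $B_{2k}$ sequence, and
our methods do not resolve it.

\begin{thebibliography}{99}

\bibitem{BEMP} S.R. Blackburn, T. Etzion, K.M. Martin and M.B. Paterson,
``Distinct difference configurations: multihop paths and key
predistribution in sensor networks,'' arXiv:0811.3896, 2008.

\bibitem{ET} P. Erd\H{o}s and P. Tur\'an, ``On a problem of Sidon in
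additive number theory, and on some related problems,'' \emph{J. London
Math. Soc.}, vol.~16, pp.~212--215, 1941.

\bibitem{Ruzsa96} I.Z. Ruzsa, ``Sumsets of Sidon sets,'' \emph{Acta
Arith.}, vol.~77, pp.~353--359, 1996.

\bibitem{OP} M. Ortega and S. Prendiville, ``Extremal Sidon sets are
Fourier uniform, with applications to partition regularity,'' \emph{J.
Th\'eor. Nombres Bordeaux}, vol.~35, 2023.

\bibitem{CFSZ} D. Conlon, J. Fox, B. Sudakov and Y. Zhao, ``The
regularity method for graphs with few 4-cycles,'' \emph{J. London Math.
Soc.}, vol.~104, pp.~2376--2401, 2021.

\bibitem{Pren} S. Prendiville, ``Solving equations in dense Sidon
sets,'' arXiv:2005.03484, 2020.

\bibitem{JS} X. Jia and J. Shen, ``Nathanson's deletion problem and
bases for finite cyclic groups,'' arXiv:2612.35261.

\bibitem{LLL} S. Li, Y. Li and G. Luo, ``Asymptotically optimal
difference bases in finite abelian groups,'' arXiv:2612.50646.

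\bibitem{TV} T. Tao and V.H. Vu, \emph{Additive Combinatorics},
Cambridge University Press, 2006.

\bibitem{AS} N. Alon and A. Shapira, ``Testing subgraphs in directed
graphs,'' \emph{J. Comput. System Sci.}, vol.~69, pp.~354--382, 2004.

\bibitem{CS} E. Croot and O. Sisask, ``A probabilistic technique for
finding almost-periods of convolutions,'' \emph{Geom. Funct. Anal.},
vol.~20, pp.~1367--1396, 2010.

\bibitem{KSV} D. Kr\'al', O. Serra and L. Vena, ``A combinatorial proof
of the removal lemma for groups,'' \emph{J. Combin. Theory Ser. A},
vol.~116, pp.~971--978, 2009.

\bibitem{Shao} X. Shao, ``On an almost all version of the
Balog--Szemer\'edi--Gowers theorem,'' \emph{Discrete Analysis}, 2019.

\bibitem{GS} D. Grynkiewicz and O. Serra, ``Properties of
two-dimensional sets with small sumset,'' \emph{J. Combin. Theory Ser.
A}, vol.~117, pp.~164--188, 2010.

\bibitem{Ruzsa93} I.Z. Ruzsa, ``Solving a linear equation in a set of
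integers I,'' \emph{Acta Arith.}, vol.~65, pp.~259--282, 1993.

\bibitem{EF} P. Erd\H{o}s and W.H.J. Fuchs, ``On a problem of additive
number theory,'' \emph{J. London Math. Soc.}, vol.~31, pp.~67--73, 1956.

\bibitem{Nash} J. Nash, ``Continuity of solutions of parabolic and
elliptic equations,'' \emph{Amer. J. Math.}, vol.~80, pp.~931--954,
1958.

\end{thebibliography}
\end{document}
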